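\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ci}{\mathcal I}
\newcommand{\Cg}{\mathcal G}
\newcommand{\Co}{\mathcal O}
\newcommand{\M}{\mathbf M}
\newcommand{\vol}{\mathrm{vol}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Effective boundedness of polarized log Calabi--Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an effective form of Jiao's boundedness theorem. A $d$-dimensional good minimal model with DCC coefficients, Iitaka volume $v$, and a polarization of volume at most $u$ on its klt general fiber has a birational polarization of volume at most $c\,u^{2d-2}v$, with $c$ independent of $u$ and $v$. The order in $v$ is optimal, and the exponent of $u$ must grow linearly with $d$. We find the optimal exponent over curves and for elliptic fibrations. We also extend crepant birational boundedness to lc pairs with klt general fiber, and show that it fails for lc fibers.
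\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
All varieties are defined over $\mathbb C$.

A good minimal model of intermediate Kodaira dimension is fibered in log Calabi--Yau pairs over its canonical model. One would like to control it by two numbers: the Iitaka volume $v$, and the volume $u$ of a polarization of the fibers. For klt pairs with DCC coefficients, Jiao \cite[Theorem 1.2]{Jia22} showed that fixing $u$ and $v$ bounds the total space modulo crepant birational equivalence. The elliptic case is due to Filipazzi \cite{Fil24}.

For relatively ample polarizations, Jiang, Jiao and M.~Zhu \cite{JJZ25} obtained boundedness in codimension one. H.~Zhu \cite{Zhu26} then obtained boundedness, starting from the case of a base curve \cite{HH25}. For lc pairs, Birkar and Hacon \cite{BH22} bound the base, and Birkar \cite{Bir22} bounds the total space after fixing further intersection numbers. These theorems are qualitative. Here we estimate how the total space grows with $u$ and $v$, and we relax the klt hypothesis.

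\begin{defn}\label{def}
Fix a positive integer $d$, a DCC set $\Ci\subset[0,1]\cap\Q$, and real numbers $v>0$, $u\geq1$. A log pair $(X,\Delta)$ belongs to $\Cg(d,\Ci,v,u)$ if
\begin{itemize}
\item it is projective and lc of dimension $d$, with coefficients in $\Ci$,
\item there is a contraction $f:X\to Z$ with $0<\dim Z<d$ whose general fiber $(F,\Delta_F)$ is klt,
\item $K_X+\Delta\sim_\Q f^*H$, where $H$ is ample of volume $v$, and
\item there is a Weil divisor $A$ on $X$ with $0<\vol(A|_F)\leq u$.
\end{itemize}
We write $n=\dim Z$ and $k=\dim F$. We put $a=1$ if $n=1$, and $a=k+2n-1$ if $n\geq2$. Thus $a\leq 2d-2$.
\end{defn}

The set studied in \cite{Jia22} is obtained by requiring that $(X,\Delta)$ is klt and $A|_F$ is ample of volume $u$. (For $\dim Z=0$, see \cite{Bir23}.)

\begin{thm}\label{main}
There is a constant $c$, depending only on $d$ and $\Ci$, with the following property. If $(X,\Delta)\in\Cg(d,\Ci,v,u)$ and $X$ is $\Q$-factorial, then there is a Weil divisor $N$ on $X$ such that $|N|$ defines a birational map and
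$$v\leq\vol(K_X+\Delta+N)\leq c\,u^{a}\,v .$$
In particular, $X$ is birational to a projective variety of degree at most $c\,u^av$.
\end{thm}

The $\Q$-factoriality is harmless, since a $\Q$-factorial dlt modification is small over the generic point of $Z$ and so stays in $\Cg(d,\Ci,v,u)$. For elliptic fibrations, passing to a resolution gives a better exponent.

\begin{thm}\label{elliptic}
Suppose that $(X,\Delta)\in\Cg(d,\Ci,v,u)$ and $F$ is an elliptic curve. Then there are a log resolution $\pi:Y\to X$ and a divisor $N$ on $Y$ such that $|N|$ defines a birational map and
$$\vol(K_Y+\pi_*^{-1}\Delta+\mathrm{Exc}(\pi)+N)\leq c\,u^2v,$$
where $c$ depends only on $d$ and $\Ci$.
\end{thm}

Fixing $u$ and $v$, we obtain Jiao's theorem for the larger class of Definition \ref{def}.

\begin{thm}\label{crepant}
The set $\Cg(d,\Ci,v,u)$ is bounded modulo crepant birational equivalence.
\end{thm}

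This set is not bounded in general: if $\Delta$ contains a nodal fiber of an elliptic surface, one can blow up nodes of the boundary indefinitely.

One might hope for the bound $c\,uv$ over every base, and for Theorem \ref{crepant} with lc fibers. Both statements are false.

\begin{thm}\label{sharp}
\begin{enumerate}
\item Fix $k\geq1$ and $n\geq2$. There are $c',v>0$ and, for arbitrarily large $u$, smooth varieties $(X,0)\in\Cg(k+n,\{0\},v,u)$ with $\dim Z=n$ such that
$$\vol(K_X+N)\geq c'u^{k+1}v$$
for every big divisor $N$ on $X$. If $(k,n)=(1,2)$, then also $\vol(K_Y+N)\geq c'u^2v$ whenever $Y$ is a resolution of $X$ and $|N|$ defines a birational map of $Y$.
\item There are plt threefolds $(X,\Delta)$ satisfying Definition \ref{def} with $\Ci=\{1\}$, $v=8$, $u=2$, except that $(F,\Delta_F)$ is not klt, such that the varieties $X$ are birationally unbounded. Here $A$ is effective, $f$-ample and disjoint from $\Delta$.
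\end{enumerate}
\end{thm}

So the exponent in Theorem \ref{elliptic} is optimal. So is the exponent in Theorem \ref{main} for $n=1$, by considering products of a curve with abelian varieties of Picard number one. For $n\geq2$ the best exponent lies between $k+1$ and $k+2n-1$; we do not determine it.

We also obtain an estimate in the setting of \cite{JJZ25} and \cite{Zhu26}, where the base is given a polarization.

\begin{cor}\label{cor}
Let $(X,\Delta)$, $f$ and $A$ satisfy the first, second and fourth conditions of Definition \ref{def}, with $X$ $\Q$-factorial. Suppose that $K_X+\Delta\sim_\Q f^*L$, and that $P$ is a very ample divisor on $Z$ with $P-L$ pseudo-effective. Then there is a Weil divisor $N$ on $X$ such that $|N|$ defines a birational map and $\vol(N+f^*P)\leq c\,u^aP^n$, where $c$ depends only on $d$ and $\Ci$.
\end{cor}

The proof of Theorem \ref{main} uses no moduli space. We twist a multiple of $A$ by the determinant of the maximal destabilizing subsheaf of a direct image. Weak positivity shows that the result is small over curves in $Z$. A Wronskian along the fibers, together with a theorem of Campana and P\u{a}un, shows that it is almost pseudo-effective. Birkar's effective birationality theorem then produces $N$. Normalizing a polarization by a determinant goes back to Viehweg \cite{Vie95}, and adjusting it by fibers over a curve is done in \cite{HH25}. Semipositivity of the cotangent sheaf is also used to control jets in \cite{OAI26b}.

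The recent preprint \cite{OAI26a} enters at one point, to bound $-K_Z\cdot H^{n-1}/v$ independently of $u$. Our basic inequality, Theorem \ref{key}, keeps this ratio explicit and does not use that preprint. Nor is it needed for Theorems \ref{elliptic}, \ref{crepant}, \ref{sharp}, for Corollary \ref{cor}, or for Theorem \ref{main} when $n=1$ or $Z$ is not uniruled. Without it, the remaining cases of Theorem \ref{main} still hold with $c$ depending also on $u$; see Remark \ref{without}.

\section{Preliminaries}

\subsection{Conventions}
A divisor is an integral Weil divisor. We call $|D|$ birational if it defines a birational map onto its image. We write $D\preceq D'$ if $D'-D$ is pseudo-effective. A $\Q$-divisor is $\Q$-effective if it is $\Q$-linearly equivalent to an effective one. We write $D=D_{>0}-D_{<0}$ for the decomposition into positive and negative parts. Every pullback of $H$ is again denoted by $H$. For a log resolution $\pi:Y\to X$ of $(X,\Delta)$ we put $\Gamma_Y=\pi_*^{-1}\Delta+\mathrm{Exc}(\pi)$.

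Two sub-pairs are crepant birationally equivalent if a birational map between them preserves all log discrepancies. A set of pairs is bounded modulo this equivalence if each member is equivalent to a fiber of one projective family of pairs over a base of finite type.

\subsection{Slopes}
For a torsion free sheaf $\mathcal E$ on $Z$ we set
$$\mu(\mathcal E)=\frac{c_1(\mathcal E)\cdot H^{n-1}}{v\cdot\mathrm{rk}\,\mathcal E},\qquad \lambda=\max\Big\{1,\frac{-K_Z\cdot H^{n-1}}{v}\Big\}.$$
If $n\geq2$, a \emph{test curve} $C\subset Z$ is the intersection of $n-1$ very general members of a fixed large and divisible multiple of $H$. We put $X_C=f^{-1}(C)$, and use similar notation for other models. A given pseudo-effective class on $X$ restricts to a pseudo-effective class on $X_C$. For a given $\mathcal E$, the restriction theorem \cite{Fle84} lets us assume that the maximal slope of the vector bundle $\mathcal E|_C$ is $\mu_{\max}(\mathcal E)\,H\cdot C$.

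\subsection{The canonical bundle formula}\label{cbf}
For $(X,\Delta)\in\Cg(d,\Ci,v,u)$ we write
\begin{equation}\label{eq:cbf}
q(K_X+\Delta)\sim qf^*(K_Z+B_Z+\M_Z),
\end{equation}
where $q(K_F+\Delta_F)\sim0$; see \cite{Kol07}. The coefficients of $B_Z$ lie in a DCC set depending only on $d,\Ci$, by \cite[Theorem 1.1]{HMX14}. The $\mathbf b$-divisor $q\M$ is determined up to linear equivalence by the crepant birational class of the generic fiber. The ample model of $A|_F$ is crepant to $(F,\Delta_F)$ and is log bounded by \cite[Corollary 1.6]{Bir23}. Hence we may take $q$ depending only on $d,\Ci,u$ and such that $q\M$ is $\mathbf b$-Cartier \cite[Lemma 7.4]{Bir21}.

\subsection{Birationality and positivity theorems}

\begin{thm}[{\cite[Theorem 1.1]{Bir23}}]\label{birkar}
Given $d$ and $\epsilon>0$, there is $m$ with the following property. If $V$ is a projective $\epsilon$-lc variety of dimension at most $d$, and $J$ is a nef and big divisor with $K_V\preceq J$, then $|mJ|$ is birational.
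\end{thm}

\begin{thm}[{\cite[Theorem D]{DM19}}]\label{wp}
Let $g:V\to C$ be a contraction from a smooth projective variety to a smooth curve, and let $(V,B)$ be lc. If $j$ is a positive integer and $J\sim_\Q j(K_V+B)$ is Cartier, then $g_*\Co_V(J)\otimes\omega_C^{-j}$ is nef.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{CP19}}]\label{cp}
Let $(Y,\Gamma)$ be a projective log smooth lc pair with $K_Y+\Gamma$ pseudo-effective. Let $\nu:\tilde Y\to Y$ be an adapted Kawamata cover, and let $\Omega\supset\nu^*\Omega_Y$ be the orbifold cotangent bundle, so that $c_1(\Omega)=\nu^*(K_Y+\Gamma)$. Then $c_1(\mathcal Q)\cdot\nu^*\alpha\geq0$ for every quotient $\mathcal Q$ of $\Omega$ and every movable curve class $\alpha$ on $Y$.
\end{thm}

\begin{thm}[\cite{OAI26a}]\label{iitaka}
Given $d$ and a finite set $\Phi\subset[0,1]\cap\Q$, there is $m_0$ with the following property. If $(V,B)$ is a projective lc pair of dimension $d$ with coefficients in $\Phi$ and $\kappa(K_V+B)\geq0$, then the ratios of sections of $\lfloor m_0(K_V+B)\rfloor$ generate the function field of the base of the Iitaka fibration.
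\end{thm}

The last theorem is stated there for $d\geq5$. Smaller dimensions follow by taking the product with an abelian variety.

\section{Effective birationality}

A standard rounding argument removes the nefness assumption from Theorem \ref{birkar}.

\begin{lem}\label{big}
Given $d$ and $l$, there is $m$ with the following property. Let $(Y,\Theta)$ be a projective log smooth klt pair of dimension at most $d$, with $l\Theta$ integral and $K_Y+\Theta$ pseudo-effective. Let $D$ be a big divisor on $Y$. Then there are a resolution $\rho:Y'\to Y$, a klt pair $(Y',B)$ and a divisor $J\sim_\Q2l(K_{Y'}+B)$ such that $|mJ|$ is birational and
$$\rho_*J\leq2l(K_Y+\Theta)+D.$$
In particular, $|m(2l(K_Y+\Theta)+D)|$ is birational.
\end{lem}

\begin{proof}
Choose $\rho$ so that $\rho^*D\sim_\Q P+R$, where $P$ is a general ample effective $\Q$-divisor with coefficients at most $1$, $R\geq0$, and $P+R+\rho_*^{-1}\Theta+\mathrm{Exc}(\rho)$ has snc support. Let $\Theta'$ be the positive part of the crepant pullback of $\Theta$. Its coefficients lie in $\frac1l\Z\cap[0,1)$. Put
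$$B=\Theta'+\tfrac1{2l}(P+\{R\}),\qquad J=2l(K_{Y'}+\Theta')+\rho^*D-\lfloor R\rfloor .$$
Then $(Y',B)$ is $\frac1{2l}$-lc, and $J\sim_\Q 2l(K_{Y'}+B)$ is big. Let $(Y'',B'')$ be a minimal model \cite{BCHM10}. The variety $Y''$ is $\frac1{2l}$-lc, the pushforward $J''$ is nef and big, and $K_{Y''}\preceq J''$. Since $H^0(mJ)=H^0(mJ'')$, Theorem \ref{birkar} applies.
\end{proof}

The next lemma is where the klt assumption on the general fiber enters.

\begin{lem}\label{theta}
There is $l$, depending only on $d,\Ci$, with the following property. For $(X,\Delta)\in\Cg(d,\Ci,v,u)$ and any log resolution $\pi:Y\to X$, there is a $\Q$-divisor $0\leq\Theta\leq\Gamma_Y$ such that
\begin{itemize}
\item $l\Theta$ is integral and $\lfloor\Theta\rfloor=0$,
\item over the generic point of $Z$, $K_Y+\Theta-\pi^*(K_X+\Delta)$ is effective and $\pi$-exceptional, and
\item $\frac12H\preceq K_Y+\Theta$.
\end{itemize}
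\end{lem}

\begin{proof}
By \cite[Theorem 1.5]{HMX14} and \cite[Lemma 2.48]{Bir19}, there is $l_0=l_0(d,\Ci)$ such that $l_0\Delta_F$ is integral and $(F,\Delta_F)$ is $\frac1{l_0}$-lc. Let $V$ be the vertical part of $\Gamma_Y$. Let $B$ be its horizontal part, with the coefficients of exceptional divisors lowered to $1-\frac1{l_0}$. Then $H\preceq K_Y+B+V$. Since $H$ is ample on $Z$ and $V$ is vertical,
$$t=\min\{s\geq0\mid K_Y+B+sV\text{ is pseudo-effective}\}$$
is less than $1$.

We claim that $t\leq t_0$ for some $t_0=t_0(d,\Ci)<1$. Otherwise take a sequence with $t_i\to1$, and rational numbers $t_i'<t_i$ with $t_i'\to1$. A $(K_{Y_i}+B_i+t_i'V_i)$-MMP ends with a Mori fiber space. On its general fiber, $V_i\neq0$ and $K+B_i+s_iV_i\equiv0$ for some $s_i\in(t_i',t_i]$. This pair is lc for $i\gg0$ by the ACC for lc thresholds \cite[Theorem 1.1]{HMX14}. Along a subsequence the $s_i$ strictly increase, which contradicts the global ACC \cite[Theorem 1.5]{HMX14}.

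The positive elements of $\Ci$ are bounded away from $0$. So there is a multiple $l=l(d,\Ci)$ of $l_0$ such that $[\frac{1+t_0}2\gamma,\gamma)$ meets $\frac1l\Z$ for every positive $\gamma\in\Ci\cup\{1\}$. Lower each coefficient $\gamma$ of $V$ to such a value, and add $B$. The resulting $\Theta$ satisfies
$$K_Y+\Theta\geq\tfrac12(K_Y+B+V)+\tfrac12(K_Y+B+t_0V)\succeq\tfrac12H.\qedhere$$
\end{proof}

\begin{lem}\label{base}
There is $m_0=m_0(d,\Ci)$ such that, for $(X,\Delta)\in\Cg(d,\Ci,v,u)$, some resolution $Z'$ of $Z$ carries a base point free birational system $|P|$ with $m_0H-P$ $\Q$-effective. Consequently $K_Z+(n+2)m_0H$ is $\Q$-effective and $\lambda\leq(n+2)m_0$.
\end{lem}

\begin{proof}
The general fiber of $(Y,\Theta)\to Z$ has a good minimal model of Kodaira dimension $0$. By \cite[Theorem 2.12]{HX13}, $(Y,\Theta)$ has a good minimal model over $Z$. Its log canonical divisor is the pullback of a $\Q$-divisor $L$ on a birational model of $Z$, and $\frac12H\preceq L$. So $L$ is big, and $Y\to Z$ is birationally the Iitaka fibration of $K_Y+\Theta$.

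Theorem \ref{iitaka} now gives $P$, as the moving part of $|\lfloor m_0(K_Y+\Theta)\rfloor|$. We have $\Theta\leq\Gamma_Y$, and the sections of divisible multiples of $K_Y+\Gamma_Y$ come from $H$. Hence $m_0H-P$ is $\Q$-effective. Finally, $K_{Z'}+(n+1)P$ is pseudo-effective, as for any nef and big Cartier divisor $P$. Thus $K_{Z'}+(n+2)P$ is big, and we push forward to $Z$.
\end{proof}

\begin{rem}\label{without}
This is our only use of Theorem \ref{iitaka}. Applying \cite[Theorem 1.3]{BZ16} to \eqref{eq:cbf} instead gives Lemma \ref{base} with $m_0=m_0(d,\Ci,u)$. For elliptic fibers it gives $m_0=m_0(d,\Ci)$, because $12\M$ is $\mathbf b$-Cartier. If $Z$ is not uniruled, then $\lambda=1$ by \cite{BDPP13}.
\end{rem}

\section{Slopes and Wronskians}

In this section $(X,\Delta)\in\Cg(d,\Ci,v,u)$ and $X$ is $\Q$-factorial. Take $l$ and $(Y,\Theta)$ from Lemma \ref{theta} and $m$ from Lemma \ref{big}. Both $l$ and $m$ depend only on $d,\Ci$. The divisor $G=l(K_X+\pi_*\Theta)$ satisfies
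\begin{equation}\label{eq:G}
\tfrac l2H\preceq G\preceq lH,\qquad G|_F\sim_\Q0 .
\end{equation}
Applying Lemma \ref{big} to $\lceil\pi^*D\rceil$ and pushing forward, we see that
\begin{equation}\label{eq:bir}
|m(2G+D)|\text{ is birational for every big divisor $D$ on $X$.}
\end{equation}
Put $A'=m(2G+A)$ and $\mathcal V=f_*\Co_X(A')$. Since $A$ becomes big after adding a divisor from $Z$, \eqref{eq:bir} shows that $\mathcal V$ defines a birational map on $F$. Its image has degree at most $\vol(A'|_F)\leq m^ku$. Hence $\mathrm{rk}\,\mathcal V\leq m^ku+k$, and the members of this linear system have multiplicity at most $m^ku$ at a general point of $F$.

Let $\mathcal E\subset\mathcal V$ be the maximal destabilizing subsheaf, of rank $r$ and slope $\mu$. Let $Z^\circ\subset Z$ be a smooth open subset, with complement of codimension at least two, on which $\mathcal E$ is locally free. Write $\det\mathcal E|_{Z^\circ}=\Co(L)$.

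We first show that a volume on $X$ is controlled by two thresholds.

\begin{lem}\label{volume}
Let $D$ be a big $\Q$-divisor on $X$ and let $s,t>0$. Suppose that $D-tH$ is not big. If $n\geq2$, suppose also that $(D-sH)|_{X_C}$ is not big for a test curve $C$. Then
$$\vol(D)\leq d\,t\,\big((k+1)s\big)^{n-1}\,\vol(D|_F)\,v .$$
\end{lem}

\begin{proof}
By Fujita approximation it suffices to bound $M^d$, where $\rho:W\to X$ is a resolution, $M$ is an ample $\Q$-divisor, and $\rho^*D-M$ is $\Q$-effective. Put $x_i=M^{k+i}\cdot H^{n-i}$. Then $0<x_0\leq\vol(D|_F)\,v$. Since $M-tH$ is not big, Siu's inequality \cite[Theorem 2.2.15]{Laz04} gives $x_n\leq d\,t\,x_{n-1}$. If $n\geq2$, the same inequality on $W_C$ gives $x_1\leq(k+1)s\,x_0$. The sequence $x_i$ is log concave by the Hodge index theorem, so $x_{n-1}\leq x_0(x_1/x_0)^{n-1}$.
\end{proof}

\begin{prop}\label{slope}
If $n\geq2$ and $C$ is a test curve, then $\big(A'-(\mu+5lm\lambda)H\big)|_{X_C}$ is not big.
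\end{prop}

\begin{proof}
We may assume $\delta:=H\cdot C\geq1$. Suppose that $(A'-sH)|_{X_C}$ is big. By \eqref{eq:G}, so is $(A-(\frac sm-2l)H)|_{X_C}$. Let $Q$ be a divisor on $C$ of degree $e=\lfloor(\frac sm-2l)\delta\rfloor$, and let $g:Y_C\to C$ be the projection. Then
$$D=\lceil\pi^*A\rceil|_{Y_C}-g^*Q$$
is big. The pair $(Y_C,\Theta|_{Y_C})$ is log smooth, and
$$K_{Y_C}=K_Y|_{Y_C}+g^*(K_C-K_Z|_C)$$
with $K_C-K_Z|_C$ ample. So Lemma \ref{big} applies to this pair and $D$, and gives a divisor $J$. Let $\mathcal W\neq0$ be the direct image of $\Co(mJ)$ on $C$. By Theorem \ref{wp}, $\mathcal W\otimes\omega_C^{-2lm}$ is nef.

The divisor $m(2l(K_Y+\Theta)+\lceil\pi^*A\rceil)$ pushes forward to $A'$. So the direct image on $Z$ of its sheaf is contained in $\mathcal V$. As $C$ is a general complete intersection, this direct image commutes with restriction to $C$. The inequality in Lemma \ref{big} therefore gives an injection
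$$\mathcal W\otimes\omega_C^{-2lm}\hookrightarrow\mathcal V|_C\otimes\Co_C(-2lmK_Z|_C-mQ).$$
Comparing slopes, $0\leq\mu\delta+2lm\lambda\delta-me$. Since $e>(\frac sm-2l-1)\delta$, we get
$$s<\mu+2lm\lambda+2lm+m\leq\mu+5lm\lambda .\qedhere$$
\end{proof}

\begin{prop}\label{wronskian}
There are an integer $0\leq w\leq m^kur$ and a pseudo-effective divisor $D_0$ on $X$ such that, over $Z^\circ$,
$$D_0=rA'+2wG-f^*(L+wK_Z).$$
\end{prop}

\begin{proof}
Choose a resolution $Z'\to Z$ that is an isomorphism over $Z^\circ$. Choose a log resolution $\rho:W\to X$ of $(X,\Delta)$ with a morphism $g:W\to Z'$. Put $\mathcal T=\ker(T_W\to g^*T_{Z'})$ and $A_W=\lceil\rho^*A'\rceil$.

\medskip
\textit{Step 1}. We construct a nonzero map $\mathcal T^{\otimes w}\to\Co_W(D_W)$, where $D_W=rA_W-g^*L$ over $Z^\circ$.

A local frame of $\mathcal E$ and a local trivialization of $\Co(A_W)$ give a vector of regular functions $\sigma=(\sigma_1,\dots,\sigma_r)$. Let $K=\mathbb C(W)$. Let $U_j\subset K^r$ be the $K$-span of the vectors $\partial_1\cdots\partial_i\sigma$, where $0\leq i\leq j$ and the $\partial$'s are rational sections of $\mathcal T$. Put $U_{-1}=0$.

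If $U_j\neq K^r$, then some nontrivial constant combination of the $\sigma_i|_F$ vanishes to order greater than $j$ at a general point of $F$. Hence $U_j=K^r$ for $j=\lfloor m^ku\rfloor$. Put $r_j=\dim U_j/U_{j-1}$ and $w=\sum jr_j$. Then $w\leq m^kur$.

Consider the determinant of a matrix having, for each $j$, exactly $r_j$ rows of the form $\partial_1\cdots\partial_j\sigma$. It is a function of $w$ vector fields, and it is not identically zero. It depends on a row of order $j$ only modulo $U_{j-1}$, because $\dim U_{j-1}$ other rows already lie in $U_{j-1}$. By the Leibniz rule it is therefore $K$-linear in each vector field, and it is multiplied by $\varphi^r$ when $\sigma$ is replaced by $\varphi\sigma$. A change of frame of $\mathcal E$ multiplies it by the determinant of the change, because $\mathcal T$ kills functions from $Z$. It is regular on regular vector fields. So it defines a nonzero map $\mathcal T^{\otimes w}\to\Co(rA_W-g^*L)$ over $Z^\circ$. This extends to $W$ once we allow poles outside $g^{-1}(Z^\circ)$.

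\medskip
\textit{Step 2}. We show that $D_W+w(K_{W/Z'}+\Gamma_W)$ is pseudo-effective.

Apply Theorem \ref{cp} to $(W,\Gamma_W)$. Let $\mathcal Q$ be the quotient of $\Omega$ by the saturation of $\nu^*g^*\Omega_{Z'}$. Then $c_1(\mathcal Q)\preceq\nu^*(K_{W/Z'}+\Gamma_W)$, and $\nu^*\mathcal T^\vee\subset\mathcal Q$ in codimension one.

Let $\alpha$ be a movable class. All quotients of $\mathcal Q$ have nonnegative degree on $\nu^*\alpha$. So $\mathcal Q$ has nonnegative degree, and no subsheaf of $\mathcal Q$ has larger degree. Therefore
$$\mu_{\max,\alpha}(\mathcal T^\vee)\leq(K_{W/Z'}+\Gamma_W)\cdot\alpha .$$
Maximal slopes are additive in reflexive tensor products \cite[Theorem 4.2]{GKP16}. So Step 1 gives $-D_W\cdot\alpha\leq w\,\mu_{\max,\alpha}(\mathcal T^\vee)$. The assertion follows from the duality between pseudo-effective divisors and movable curves \cite{BDPP13}.

\medskip
\textit{Step 3}. Push the $\Q$-divisor of Step 2 forward to $X$. Add $w(2G-K_X-\Delta)$, which is pseudo-effective by \eqref{eq:G}. Over $Z^\circ$ the sum is the divisor in the statement. We let $D_0$ be its round-up.
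\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{elliptic}}

\begin{thm}\label{key}
If $(X,\Delta)\in\Cg(d,\Ci,v,u)$ and $X$ is $\Q$-factorial, then there is a divisor $N$ on $X$ such that $|N|$ is birational and
$$\vol(K_X+\Delta+N)\leq c\,\lambda^{n-1}u^av,$$
where $c$ depends only on $d,\Ci$.
\end{thm}

\begin{proof}
If $n\geq2$, take $D_0$ from Proposition \ref{wronskian}. If $n=1$, put $D_0=A$. In both cases $D_0$ is big over $Z$. By \eqref{eq:G} there is a least integer $j$ such that $D=D_0+jG$ is big. Put $N=m(2G+D)$. By \eqref{eq:bir}, $|N|$ is birational. With $t=3lm+1$ we have
$$H+N-tH\preceq m(D-G),$$
so the left side is not big. If $n=1$, Lemma \ref{volume} gives $\vol(H+N)\leq d\,t\,m^kuv$.

Let $n\geq2$. As $D_0$ is pseudo-effective and big over $Z$, the divisor $D_0+\epsilon H$ is big for all $\epsilon>0$. So $j\leq1$, and $H+N\preceq tH+mD_0$. A test curve $C$ lies in $Z^\circ$ and satisfies $L\cdot C=r\mu\,H\cdot C$. Hence on $X_C$,
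$$D_0\preceq r(A'-\mu H)+w(2l+\lambda)H .$$
By Proposition \ref{slope}, $(H+N-sH)|_{X_C}$ is not big for
$$s=t+m\big(5lm\lambda r+w(2l+\lambda)\big).$$
Recall that $r\leq m^ku+k$ and $w\leq m^kur$. So for some $c_1=c_1(d,\Ci)$,
$$s\leq c_1\lambda u^2,\qquad\vol\big((H+N)|_F\big)=(m^2r)^k\vol(A|_F)\leq c_1u^{k+1}.$$
Lemma \ref{volume} now gives the result, since $2(n-1)+k+1=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound follows from Theorem \ref{key} and Lemma \ref{base}. Let $M$ be the base point free moving part of $|N|$ on a resolution. Then
$$\vol(H+N)\geq(H+M)^d\geq H^n\cdot M^k\geq v,$$
and the image of $X$ has degree $M^d\leq\vol(H+N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the bound on lengths of extremal rays \cite[Theorem 1.1]{Fuj11}, $L+2dP$ is nef. Add $\frac12f^*P'$ to $\Delta$, with $P'\in|6dP|$ general. The new pair satisfies Definition \ref{def} with coefficient set $\Ci\cup\{\frac12\}$, with $H=L+3dP$, and with $v\leq(3d+1)^nP^n$. Moreover
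$$-K_Z\cdot H^{n-1}\leq(n+1)P\cdot H^{n-1}\leq H^n,$$
so $\lambda=1$. Apply Theorem \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elliptic}]
Call a $\Q$-divisor $D$ on $Z$ \emph{small} if $c_1H-D$ is $\Q$-effective for some $c_1=c_1(d,\Ci)$. Take $Z'$ and $P$ from Lemma \ref{base}.

\medskip
\textit{Step 1}. We control the singular fibers.

We have $12\M_Z\sim_\Q D_\infty$, where $D_\infty$ is the polar divisor of the $j$-invariant. So $K_Z$ is small. By Lemma \ref{base}, $B_Z+\M_Z\sim_\Q H-K_Z$ is small too. The positive coefficients of $B_Z$ are bounded below, so the reduced divisor $\Sigma=\mathrm{Supp}(B_Z+D_\infty)$ is small.

Localize at a codimension one point of $Z\setminus\Sigma$. The crepant boundary on the minimal regular model of the generic fiber is effective. As $B_Z=0$ here, this boundary is zero and the closed fiber is reduced and nodal. As $j$ is regular, the fiber is smooth. This model is terminal, so it equals $X$. Thus $f$ is smooth and $\Delta=0$ over such points.

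\medskip
\textit{Step 2}. We compare $X$ with its Jacobian.

Let $h:J\to Z'$ be the Weierstrass model of the Jacobian of the generic fiber that is minimal in codimension one. Let $S$ be its zero section, and write $K_J\sim h^*(K_{Z'}+L)$. The discriminant lies in $|12L|$. By Kodaira's table its pushforward to $Z$ is at most $D_\infty+10\Sigma$. Let $\Sigma'$ be the strict transform of $\Sigma$ plus the reduced exceptional divisor of $Z'\to Z$, and put $Q=K_{Z'}+L+\Sigma'+P$. The pushforward of $Q$ is small, so $\vol(Q)\leq c_2v$ with $c_2=c_2(d,\Ci)$. Since $h_*\Co(iS)=\Co\oplus\Co(-2L)\oplus\dots\oplus\Co(-iL)$, we get
$$\vol(S+h^*Q)\leq d\,\vol(Q)\leq d\,c_2v .$$

Let $e=\deg A|_F\leq u$. The rule $x\mapsto\Co_F(ex-A|_F)$ defines a map $X\dashrightarrow J$ of degree $e^2$. Choose a log resolution $Y$ on which it becomes a morphism $\phi$, and let $Y\to\bar Y\xrightarrow{\bar\phi}J$ be the Stein factorization. By Step 1, the ramification divisor of $\bar\phi$ and the pushforward $\bar\Gamma$ of $\Gamma_Y$ lie over $\Sigma'$. The Hurwitz formula gives $K_{\bar Y}+\bar\Gamma\leq\bar\phi^*(K_J+h^*\Sigma')$. So the big divisor $D=\phi^*(S+h^*P)$ satisfies
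$$\vol(K_Y+\Gamma_Y+D)\leq e^2\,\vol(S+h^*Q)\leq d\,c_2u^2v .$$
By Lemmas \ref{big} and \ref{theta}, $|N|$ is birational for $N=m(2l(K_Y+\Theta)+D)$. Finally, $K_Y+\Gamma_Y+N\preceq(2lm+1)(K_Y+\Gamma_Y+D)$.
\end{proof}

\section{Proof of Theorem \ref{crepant}}

As in \cite{Jia22}, we finish by running an MMP in a log smooth family.

\begin{lem}\label{sub}
Let $(X,\Delta)$ be a projective lc pair with $K_X+\Delta$ semiample. Let $(V,B)$ be a projective log smooth sub-pair that is crepant birationally equivalent to it. Then $(V,B_{>0})$ has a good minimal model, and its semiample models are crepant birationally equivalent to $(X,\Delta)$.
\end{lem}

\begin{proof}
Take a common log resolution $\rho:W\to V$, $\pi:W\to X$. The pair $(V,\mathrm{Supp}B)$ is lc. So a divisor whose center lies in $\mathrm{Supp}B_{<0}$ has log discrepancy greater than $1$ with respect to $(V,B)$, and is therefore exceptional over $X$. Thus in
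\begin{equation}\label{eq:zar}
\rho^*(K_V+B_{>0})=\pi^*(K_X+\Delta)+\rho^*B_{<0}
\end{equation}
the last term is effective and $\pi$-exceptional. Let $B_W$ be the positive part of the crepant pullback of $B_{>0}$. It follows that $X$ is a semiample model of $(W,B_W)$. By \cite[Lemma 2.9.1]{HMX18} and \cite[Lemma 2.10]{HX13}, $(V,B_{>0})$ has a good minimal model. The log canonical divisor of any semiample model pulls back to the moving part of \eqref{eq:zar}, which is $\pi^*(K_X+\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crepant}]
We may assume that $X$ is $\Q$-factorial. All bounds below depend only on $d,\Ci,v,u$.

\medskip
\textit{Step 1}. We bound the fibration birationally.

Take $P$ and $m_0$ from Lemma \ref{base} or Remark \ref{without}, and $N$ from Theorem \ref{key}. Choose a log resolution $Y$ that maps to $Z'$ and on which the moving part of $|N|$ is free. Let $M$ be the sum of this moving part and the pullback of $P$. Put $\Sigma=\mathrm{Supp}\,\Gamma_Y$ and $c_1=2(2d+1)$, and let $\delta$ be the least positive element of $\Ci\cup\{1\}$. Since $K_Y+c_1M$ is pseudo-effective,
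$$\delta^d\vol(K_Y+\Sigma+c_1M)\leq\vol(K_Y+\Gamma_Y+c_1M)\leq(1+c_1m_0)^d\vol(H+N).$$
So $M^d$ is bounded, and so is $\Sigma\cdot M^{d-1}$ by \cite[Lemma 3.2]{HMX13}.

Map $Y$ to a product of two projective spaces by $|N|$ and $|P|$. Chow varieties and resolution in families give a projective log smooth family $(\mathcal Y,\mathcal S)\to T$ of finite type, and a morphism $\mathcal Y\to\mathcal Z$ over $T$, with the following property. For some $t\in T$, the morphism $\mathcal Y_t\to\mathcal Z_t$ is birational to $f$, and $\mathcal S_t$ contains the strict transform of $\Delta$ and all divisors exceptional over $X$.

Let $\Delta_t$ be the sub-boundary on $\mathcal Y_t$ given by the discrepancies of $(X,\Delta)$. It is supported on $\mathcal S_t$. The sub-pair $(\mathcal Y_t,\Delta_t)$ is crepant to $(X,\Delta)$ over the generic point of $Z$.

\medskip
\textit{Step 2}. We show that $b\M$ is $\mathbf b$-free for some bounded multiple $b$ of $q$.

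By \eqref{eq:cbf}, the horizontal coefficients of $\Delta_{t,>0}$ lie in $\frac1q\Z\cap[0,1)$. After stratifying $T$, making a finite base change and taking finitely many copies, we may assume that the horizontal part of $\Delta_{t,>0}$ is $\mathcal B_t$ for a fixed klt boundary $\mathcal B$. By Noetherian induction we may assume that $T$ is irreducible and that the points $t$ which occur are dense, and we need only treat general $t$.

Compactify the family, keeping $(\mathcal Y,\mathcal B)$ log smooth and klt. By Lemma \ref{sub} and \cite[Theorem 1.2]{HMX18}, the general fiber of $(\mathcal Y,\mathcal B)\to\mathcal Z$ has a good minimal model of Kodaira dimension $0$. By \cite[Theorem 2.12]{HX13}, $(\mathcal Y,\mathcal B)$ has a good minimal model over $\mathcal Z$. This is a klt log Calabi--Yau fibration over a birational model of $\mathcal Z$.

The moduli part of such a fibration is $\mathbf b$-semiample \cite{BFMT25}. So a fixed multiple of it is free on a smooth model $\mathcal Z'$ over which the standard normal crossing assumptions of \cite{Kol07} hold. By generic smoothness, these assumptions and the canonical bundle formula restrict to the fiber over a general $t$. By Lemma \ref{sub}, the generic fiber of the restricted fibration is crepant to that of $f$. Hence $\M$ descends to $\mathcal Z'_t$, and a fixed multiple of it is free there.

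\medskip
\textit{Step 3}. We bound the Cartier index of $K_X+\Delta$.

Let $R$ be the pushforward to $Z$ of a general member of $|b\M|$. Then $(Z,B_Z+\frac1bR)$ is lc with DCC coefficients, and its log canonical divisor is ample of volume $v$. By the boundedness of such pairs \cite[Theorem 1.1]{HMX18}, there is a bounded multiple $b'$ of $b$ such that $b'(K_Z+B_Z+\frac1bR)$ is very ample. By \eqref{eq:cbf}, $b'(K_X+\Delta)$ is Cartier.

\medskip
\textit{Step 4}. Repeat Step 1 with this very ample divisor as $P$. Now $\mathcal Y_t\to Z$ is a morphism, so $(\mathcal Y_t,\Delta_t)$ is crepant to $(X,\Delta)$ everywhere. By Step 3 the coefficients of $\Delta_{t,>0}$ lie in $\frac1{b'}\Z\cap[0,1]$. Hence the pairs $(\mathcal Y_t,\Delta_{t,>0})$ are fibers of finitely many log smooth families with fixed coefficients. By Lemma \ref{sub} and \cite[Theorem 1.2]{HMX18}, each family that occurs has a relative good minimal model. Over a dense open subset of the base, its fibers are semiample models of the original fibers. We conclude by Lemma \ref{sub} and Noetherian induction.
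\end{proof}

\section{Examples}

The first construction is a twisted product, like \cite[Example 3.1]{Fil24}. We use the commutator pairing of \cite[\S23]{Mum70}. A line bundle $L$ on an abelian variety can be linearized for a finite group of translations if and only if that group is an isotropic subgroup of $K(L)$.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
It suffices to treat $n=2$. For larger $n$, take the product with very general curves of genus two; the Picard group then splits as a product.

\medskip
\textit{Step 1}. We construct $X$.

Fix a prime $p$ and a much larger prime $\ell$. Let $\psi:E_2\to E_1$ be an isogeny of degree $\ell$ between elliptic curves without complex multiplication, so that $\mathrm{Hom}(E_2,E_1)=\Z\psi$. Let $\gamma$ be the pullback of the Poincar\'e bundle to $E_1\times E_2$ under $1\times\psi$. Its class is primitive, it is orthogonal to both fibers, and $\gamma^2=-2\ell$. Choose subgroups $\Lambda_i\subset E_i$ of order $p$ with $\psi(\Lambda_2)\neq\Lambda_1$, and put $\Lambda=\Lambda_1\times\Lambda_2$. The commutator pairing of $\gamma^{\otimes p}$ on $\Lambda$ is given by the Weil pairing of $\Lambda_1$ with $\psi(\Lambda_2)$, so it is nondegenerate.

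Let $C_i\to E_i/\Lambda_i$ be double covers of genus two. The Jacobian of $C_i$ is isogenous to $E_i\times E_i'$, where $E_i'$ varies with the branch points. So we may assume that $E_1,E_1',E_2'$ are pairwise non-isogenous. Let $\tilde C_i\to C_i$ be the induced \'etale $\Lambda_i$-covers. Put $Z=C_1\times C_2$ and $\tilde Z=\tilde C_1\times\tilde C_2$, and let $\nu:\tilde Z\to E_1\times E_2$ be the natural map of degree $4$.

Let $(F,L_0)$ be a very general polarized abelian $k$-fold of type $(1,\dots,1,p)$. Identify $\Lambda$ with $K(L_0)$ so that the two commutator pairings are inverse to each other. Put
$$X=(F\times\tilde Z)/\Lambda\longrightarrow Z.$$
Then $X$ is smooth, $K_X\sim_\Q f^*K_Z$, and $v=8$. The bundle $L_0\boxtimes\nu^*\gamma^{\otimes p}$ descends to $X$ and gives $A$, with $u=k!\,p$.

\medskip
\textit{Step 2}. We estimate the volume of a big divisor $N$ on $X$.

Since $F$ is very general, $N$ pulls back to $N_1\boxtimes N_2$, where both factors are big and $\Lambda$-invariant, and $N_1\equiv jL_0$ for a positive integer $j$. As $Z$ has Picard number $3$, the class of $N_2$ is the pullback of a big rational class on $E_1\times E_2$. So $N_2$ is ample, and
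$$\vol(K_X+N)=p^{-2}\tbinom{k+2}{2}\,j^ku\,(K_{\tilde Z}+N_2)^2 .$$
Write $N_2\equiv\beta_1\varphi_1+\beta_2\varphi_2+\theta\,\nu^*\gamma$, where the $\varphi_i$ are the fiber classes and the $\beta_i$ are positive integers. Pushing forward by $\nu$ shows that $4\theta\in\Z$.

Suppose $\theta=0$. Then $N_2$ is an exterior product of line bundles invariant under the cyclic groups $\Lambda_i$, so it can be $\Lambda$-linearized. Hence so can $N_1$, which forces $p\mid j$. Thus
$$\vol(K_X+N)\geq p^kuv=(k!)^{-k}u^{k+1}v .$$
Suppose $\theta\neq0$. From $0<N_2^2=2\beta_1\beta_2-8\ell\theta^2$ we get $K_{\tilde Z}\cdot N_2\geq\beta_1+\beta_2>\sqrt\ell$. So the same lower bound holds once $\ell$ is large in terms of $p$ and $k$.

\medskip
\textit{Step 3}. Let $k=1$. We treat a birational system $|M|$ on a resolution $\pi:Y\to X$.

We may assume that $|M|$ is free. Put $V=\vol(K_Y+M)$, and apply the analysis of Step 2 to $N=\pi_*M$. If $\theta=0$, then $M\cdot F\geq p^2$, so $V\geq(H+M)^3\geq u^2v$. If $\theta\neq0$, then $N^2\cdot K_X\geq\sqrt\ell/p^2$. It is therefore enough to bound $N^2\cdot K_X$ in terms of $V$ alone.

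Let $S\subset Y$ be the pullback of a general member of $|3K_Z|$. Then $(M+S)^3\leq27V$. Two general members of $|M+S|$ cut out a smooth curve that is birational to a curve of degree at most $27V$. By the genus bound and adjunction, $K_Y\cdot(M+S)^2\leq(27V)^2$. Hence $K_{Y/X}\cdot M\cdot S\leq(27V)^2$.

The map $S\to\pi(S)$ is a sequence of point blow-ups of a smooth surface. Write $M|_S=\pi^*N|_S-\sum m_ie_i$, where the $e_i$ are the total transforms of the exceptional curves. Then $m_i\geq0$ and $\sum m_i=K_{Y/X}\cdot M\cdot S$. So
$$3N^2\cdot K_X=M^2\cdot S+\sum m_i^2\leq27V+(27V)^4.\qedhere$$
\end{proof}

Conic bundles with growing discriminant are a familiar source of birational unboundedness; see \cite{Lin03}. A horizontal lc center can hide the discriminant from $K_X+\Delta$.

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Let $Z$ be a product of two curves of genus two, and $\eta$ a line bundle of order two on $Z$. Let $L$ be very ample, and let $b\in H^0(L^2)$ cut out a smooth curve $B$. In the bundle of lines in $L\oplus(L\otimes\eta)\oplus\Co_Z$, with coordinates $x,y,z$, put
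$$X=\{x^2-y^2=bz^2\},\qquad\Delta=X\cap\{z=0\},\qquad A=X\cap\{x=0\}.$$
Then $X$ is smooth, and $\Delta$ is the \'etale double cover of $Z$ defined by $\eta$. By adjunction $K_X+\Delta\sim f^*(K_Z+\eta)$, so $v=8$. The divisor $A$ is $f$-ample, has degree $2$ on the fibers, and is disjoint from $\Delta$.

Since $Z$ embeds in its Albanese variety, every smooth projective model $X'$ of $X$ has a morphism to $Z$, which is its Albanese map. The Brauer class of the generic conic has residue $\eta|_B$ along $B$ (cf.\ \cite{AM72}), and $\eta|_B$ is nontrivial by the Lefschetz theorem. So $X'\to Z$ is not smooth over the generic point of $B$. Thus $B$ is a component of the set of critical values.

Albanese maps exist in smooth projective families after a finite base change. So if the $X'$ could be chosen in a bounded family, these components would have bounded genus. But $g(B)$ is unbounded as $L$ varies.
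\end{proof}

\end{document}
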